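\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Determinants of equivariant multiplicities]{Determinants of equivariant multiplicities\\ and the cohomology of links}
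\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex affine variety with a torus action and an attractive fixed point whose complement $U$ is $p$-smooth. Gui, Guo and Lin computed the order of the $p$-torsion in $H^\bullet(U;\Z)$ from the equivariant multiplicity, assuming that $X$ is rationally smooth and that $H_T^\bullet(U;\Z)$ has no $p$-torsion. We show that their formula holds without rational smoothness once the multiplicity is replaced by a determinant of multiplicities. In the rationally smooth case we show, with no torsion-freeness hypothesis, that each individual cohomology group is computed by the fixed locus of a subtorus of codimension two. For slices in Kac--Moody Schubert varieties we determine every group, by a closed formula when the slice is rationally smooth.
\end{abstract}
\maketitle

\section{Introduction}

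Let $T$ be a complex torus with character lattice $\Lambda$, and let $X$ be an irreducible complex affine $T$-variety of dimension $n>0$. We assume that $X$ has an \emph{attractive} fixed point $x$: some cocharacter $\rho$ contracts $X$ to $x$. Put $U=X\setminus\{x\}$ and fix a prime $p$. A variety is \emph{$p$-smooth}, respectively \emph{rationally smooth}, if at every point it has the local cohomology of a manifold with coefficients in $\Fp$, respectively $\Q$. We write
\[
 R=\Z_p,\qquad S=\operatorname{Sym}_R(\Lambda\otimes R),\qquad Q=\operatorname{Frac}S,
\]
with $\Lambda$ in degree two, and $S^+$ for the ideal generated by $\Lambda$.

The equivariant multiplicity $e_xX$ is a rational function attached to the fixed point. It is the basis of the criteria for smoothness and rational smoothness due to Kumar \cite{Kumar}, Arabia \cite{Arabia} and Brion \cite{Brion}, and of the criterion for $p$-smoothness due to Juteau and Williamson \cite{JW}. When $X$ is rationally smooth, $e_xX=d/\pi$ for an integer $d$ and a product of characters $\pi$. Settling a conjecture from \cite{JW}, Gui, Guo and Lin \cite[Theorem~1.1]{GGL} proved that
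\begin{equation}\label{eq:GGL}
 |\tors H^\bullet(U;R)|=p^{v_p(d)}
\end{equation}
if $X$ is rationally smooth, $U$ is $p$-smooth and $H_T^\bullet(U;\Z)$ has no $p$-torsion. They also showed that the groups in degrees $0<j<2n-1$ are then cyclic for even $j$ and zero for odd $j$.

Two questions remain. The first is what should replace $d$ when $X$ is not rationally smooth, as happens at many generic singularities of Schubert varieties. The second is how the torsion is distributed among the degrees; see \cite[Remark~5.4]{GGL}. We address both.

Suppose that $U$ is $p$-smooth. A class $\xi\in H_T^{j}(U;\Q)$ with $j<2n$ defines a Borel--Moore class on $X$. Hence it has a multiplicity $e(\xi)$ at $x$, and $e(1)=e_xX$. Choose homogeneous equivariant classes $\xi_1,\dots,\xi_m$ lifting a basis of the lattice $H^{<n}(U;\Z)/\tors$, and put
\begin{equation}\label{eq:Delta}
 \Delta_xX=\det\bigl(e(\xi_a\xi_b)\bigr)_{1\le a,b\le m}.
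\end{equation}
We check in Section~\ref{sec:prelim} that such lifts exist and that the choices do not matter. If $X$ is rationally smooth, then $m=1$ and $\Delta_xX=e_xX$. In general $e_xX$ may have a nonconstant numerator, but the determinant does not.

\begin{theorem}\label{thm:det}
Suppose that $U$ is $p$-smooth and that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H_T^\bullet(U;\Z)$ has no $p$-torsion;
\item $X$ contains only finitely many one-dimensional $T$-orbits.
\end{enumerate}
Then $\Delta_xX=d/\pi$ with $d\in\Q^\times$. Here $\pi$ is a product of primitive characters in case \textup{(a)}, and the product of the weights $\beta$ of the orbits $T/\ker\beta$ in case \textup{(b)}. Moreover,
\[
 |\tors H^\bullet(U;R)|=p^{v_p(d)}.
\]
\end{theorem}

Formula \eqref{eq:GGL} is the rationally smooth case of (a), and (a) is exactly the hypothesis of the criterion \cite[Theorem~1.2]{JW}. If the hypotheses hold at every prime, then $|d|$ is the order of the torsion in $H^\bullet(U;\Z)$.

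We turn to the individual groups. For a subspace $F\subset\Lambda_\Q$, let $X^F$ be the fixed locus of the subtorus annihilated by $F$, and put $U^F=X^F\setminus\{x\}$ and $n_F=\dim X^F$. Let $E$ be the finite set of primitive characters $\beta$ with $\langle\rho,\beta\rangle>0$ and $n_\beta:=n_{\Q\beta}>0$. An \emph{$E$-plane} is a plane spanned by two elements of $E$. We call $\beta\in E$ \emph{extremal} if it spans an extremal ray of the cone generated by $E$. For a cocharacter $\lambda$, write $U^\lambda$ for its fixed locus in $U$, and put
\[
 n_+(\lambda)=\sum_{\langle\lambda,\beta\rangle>0}n_\beta,\qquad
 n_0(\lambda)=\sum_{\langle\lambda,\beta\rangle=0}n_\beta.
\]

\begin{theorem}\label{thm:groups}
Suppose that $X$ is rationally smooth and $U$ is $p$-smooth. For every cocharacter $\lambda$,
\begin{equation}\label{eq:shift}
 H^{j+2n_+(\lambda)}(U;R)\cong H^j(U^\lambda;R)\qquad\text{for } 0<j<2n_0(\lambda)-1.
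\end{equation}
If $|E|\ge2$, every degree strictly between $0$ and $2n-1$ occurs on the left for some $\lambda$ such that $U^\lambda=U^F$ for an $E$-plane $F$. If $\beta$ is extremal and $n_\beta=1$, then
\begin{equation}\label{eq:sum}
 \tors H^\bullet(U;R)\cong\bigoplus_{F\ni\beta}\tors H^\bullet(U^F;R)
\end{equation}
as ungraded modules, the sum running over $E$-planes.
\end{theorem}

Now let $X_w$ be a Schubert variety in the full flag variety of a Kac--Moody group, with Weyl group $W$ and root system $\Phi$. We take $\Lambda=\Z\Phi$. For $v\le w$, let $N_{v,w}$ be the standard normal slice to the cell $C_v$ in $X_w$, and let $e_{v,w}$ be its equivariant multiplicity. Fix $v<w$, and let $U$ be the complement of the fixed point in $N=N_{v,w}$. With the sign convention of Section~\ref{sec:schubert}, $E$ is the set of positive real roots $\beta$ whose reflection satisfies $v<t_\beta v\le w$, and every $n_\beta$ equals one.

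When $N$ is rationally smooth, we attach a number $c_F$ to each $E$-plane $F$. The reflections in the real roots of $F$ generate a dihedral group $W_F$. Let $v_0$ be the minimal element of $W_Fv$, and write $v=gv_0$. The set $\{h\in W_F: hv_0\le w\}$ has a largest element $z$ (Lemma~\ref{lem:top}). Name the simple reflections of $W_F$ so that $z=sts\cdots$, of length $M$. Let $[j]$ be the coefficient of $\alpha_s$ in the $j$-th root of the sequence $\alpha_s,s\alpha_t,st\alpha_s,\dots$; this is a two-coloured quantum number. Set
\begin{equation}\label{eq:cF}
 c_F=\begin{cases}[M-k]/[k]&\text{if $g=sts\cdots$ has length $M-2k>0$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:schubert}
Suppose that the punctured slice $U$ is $p$-smooth.
\begin{enumerate}
\item Let $B=\sum_{v\le y\le w}S\,e_{v,y}\subset Q$. For all $i$,
\[
 H^{2i}(U;R)\cong(B/S^+B)^{2i-2n},\qquad H^{2n-1-2i}(U;R)\cong\Hom_R(H^{2i}(U;R),R).
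\]
The order of the torsion is the $p$-part of the number $\Delta_vN\prod_{\beta\in E}\beta$.
\item Suppose also that $N$ is rationally smooth. Let $0<i<n$. There is a cocharacter $\lambda$ such that $\lambda^\perp\cap E$ spans a plane $F$ and $n_+(\lambda)<i<n_+(\lambda)+n_F$. For any such $\lambda$,
\[
 H^{2i}(U;R)\cong\begin{cases}R/(c_F)&\text{if }2i=2n_+(\lambda)+n_F,\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

The conjecture in \cite{JW} was stated for finite type. In that case the dimension and the numerator determine all the groups.

\begin{corollary}\label{cor:finite}
Suppose that $N$ is rationally smooth and $U$ is $p$-smooth, and let $f$ be the numerator of $e_{v,w}$.
\begin{enumerate}
\item If $W$ is finite and $p^2\nmid f$, the torsion of $H^\bullet(U;R)$ is $R/(f)$, placed in degree $n$.
\item If $W$ is finite and $p^2\mid f$, then $p=2$, $v_2(f)=n-1$, and $H^{2i}(U;R)\cong\Z/2$ for all $0<i<n$.
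\item The conclusion of \textup{(1)} holds for every $f$ in affine type, provided that $p\ge5$ or the type is simply laced.
\end{enumerate}
\end{corollary}

The $p$-smoothness of $U$ cannot be dropped from Theorem~\ref{thm:det}; see Remark~\ref{rem:sharp}. In the cases not covered by Corollary~\ref{cor:finite}, Theorem~\ref{thm:schubert} computes each group, but we do not classify the sequences of groups that occur.

Several ideas below have earlier sources. Case (a) of Theorem~\ref{thm:det} uses the projective dimension theorem of \cite{GGL}. The matrix in \eqref{eq:Delta} is a relative of the local intersection forms studied in \cite{Williamson}. Reading integral cohomology from fixed components is familiar for Hamiltonian manifolds with minimal Betti numbers \cite{Tolman}. Reduction to dihedral subgroups is due to Dyer \cite{Dyer}, who expressed the numerators at rationally smooth points through generalized binomial coefficients. For the minimal nilpotent orbits, all the groups were computed by Juteau \cite{Juteau}.

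Section~\ref{sec:prelim} sets up multiplicities of classes, and Section~\ref{sec:cells} studies attracting sets in $p$-smooth varieties. Theorems~\ref{thm:det} and \ref{thm:groups} are proved in Sections~\ref{sec:det} and \ref{sec:groups}. Section~\ref{sec:schubert} treats Schubert varieties.

\section{Equivariant cohomology and multiplicities of classes}\label{sec:prelim}

Coefficients are in $R$ unless indicated. We use the equivariant derived category of \cite{BL}, and $\omega$ denotes the dualizing complex. In this section $U$ is $p$-smooth, so the complex orientation gives $\omega_U\cong R_U[2n]$.

\subsection{The link}
Embed $X$ equivariantly as a closed subvariety of a representation $V$, with $x=0$ and all weights positive on $\rho$. Then $X$ is the open cone over a compact link $L$, and $U\cong L\times\mathbb R$ \cite[Lemma~2.1]{GGL}. Hence
\begin{equation}\label{eq:cone}
 H_c^{j+1}(U)\cong H^j(U)\quad\text{for all }j,\qquad H_c^{j+1}(X)\cong H^j(U)\quad\text{for }j>0.
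\end{equation}
By Poincar\'e duality, the pairing $\int_L$ between $H^j(U)/\tors$ and $H^{2n-1-j}(U)/\tors$ is perfect, and
\begin{equation}\label{eq:PD}
 \tors H^j(U)\cong\tors H^{2n-j}(U).
\end{equation}

\subsection{The determinant}
Put $A=H_T^\bullet(U)$ and $B=H_T^\bullet(X;\omega_X)$. In the Schubert case we will identify $B$ with the module in Theorem~\ref{thm:schubert}. The module $A$ is finite over $S$, and it is annihilated by the Euler class of $V$, a product of nonzero characters. Let $\cC\in D_T(\pt)$ be the direct image of $R_U$. The decomposition $X=\{x\}\sqcup U$ gives a triangle
\begin{equation}\label{eq:triangle}
 R\longrightarrow R\Gamma(X;\omega_X)\longrightarrow\cC[2n]\xrightarrow{\ \tau\ }R[1].
\end{equation}
After forgetting equivariance, $\tau$ induces $\pm\int_L$. Since $A$ is torsion, the triangle yields an exact sequence
\begin{equation}\label{eq:ses}
 0\longrightarrow S\longrightarrow B\longrightarrow A[2n]\longrightarrow0.
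\end{equation}
Let $e:B\to Q$ be the unique $S$-linear extension of the inclusion $S\subset Q$. It sends the class of a $T$-stable subvariety to its equivariant multiplicity. A class $\xi\in A^j$ with $j<2n$ has a unique homogeneous lift to $B$, and we define $e(\xi)$ using this lift. The same definitions apply with rational coefficients.

The next lemma is standard; compare the fundamental example in \cite{BL}.

\begin{lemma}\label{lem:rational}
Forgetting equivariance identifies $H_T^\bullet(U;\Q)/\Lambda H_T^\bullet(U;\Q)$ with $H^{<n}(U;\Q)$.
\end{lemma}

\begin{proof}
The quotient $Y=U/\rho(\C^\times)$ is projective and rationally smooth of dimension $n-1$. With $T'=T/\rho(\C^\times)$ we have $H_T^\bullet(U;\Q)=H_{T'}^\bullet(Y;\Q)$. The cohomology of $Y$ equals its intersection cohomology. It is therefore pure, so $Y$ is equivariantly formal \cite[Theorem~14.1]{GKM}. Thus killing the characters of $T'$ leaves $H^\bullet(Y;\Q)$, on which the remaining variable acts by an ample class, up to sign. By hard Lefschetz and the Gysin sequence, the cokernel of this class is $H^{<n}(U;\Q)$.
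\end{proof}

So the classes $\xi_a$ in \eqref{eq:Delta} exist and generate $H_T^\bullet(U;\Q)$. Their pairwise products have degree at most $2n-2$. Two choices differ by a polynomial matrix that is block triangular with respect to degree, with diagonal blocks invertible over $\Z$. Hence $\Delta_xX$ is well defined. If one uses an $R$-basis of $H^{<n}(U)/\tors$ instead, the determinant changes by a unit of $R$.

\section{Attracting sets in \texorpdfstring{$p$}{p}-smooth varieties}\label{sec:cells}

\subsection{Fibres of the limit maps}
Let $\C^\times$ act on an affine variety $Z$, with fixed locus $Z_0$. Let $Z_\ge$ and $Z_\le$ be the closed sets of points having a limit as $t\to0$ and as $t\to\infty$. Denote the inclusions by $i_\pm$ and the limit maps to $Z_0$ by $r_\pm$. All sheaf functors are derived. Braden's theorem \cite[Theorem~1 and formula (1)]{Braden} states that for every equivariant complex $\mathcal F$,
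\begin{equation}\label{eq:Braden}
 r_{+!}\,i_+^*\mathcal F\cong r_{-*}\,i_-^!\mathcal F.
\end{equation}
It holds with coefficients in $R$ or $\Fp$. Normality is not needed here, since $Z$ embeds in a representation.

The following proposition substitutes for the Bia\l ynicki-Birula decomposition. Its proof combines Smith theory with the correspondences behind the motivic form of that decomposition \cite{Brosnan}. Resolutions are used in a similar way in \cite[Section~2]{JMW} and \cite[Section~3]{GGL}.

\begin{proposition}\label{prop:cells}
Let $Z$ be irreducible of dimension $n$, and let $\Omega\subset Z$ be an invariant $p$-smooth open subvariety. Then $\Omega\cap Z_0$ is $p$-smooth. For each connected component $C$ of $\Omega\cap Z_0$, there are integers $d_\pm$ with $\dim C+d_++d_-=n$ such that all fibres of $r_\pm$ over $C$ have dimension $d_\pm$, and the trace maps
\[
 (r_{\pm!}R)|_C\longrightarrow R_C[-2d_\pm]
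\]
are isomorphisms.
\end{proposition}

\begin{proof}
Let $u\in\Omega\cap Z_0$ and $Z_u=r_+^{-1}(u)$. Some invariant function vanishes on $Z\setminus\Omega$ but not at $u$. After inverting it, we may assume in Steps 1--3 that $\Omega=Z$.

\emph{Step 1: fixed loci.} By Smith theory, the fixed set of a finite $p$-group acting on an $\Fp$-homology manifold is again such a manifold \cite[Chapter~V]{Borel}. So $Z^{\mu_{p^j}}$ is $p$-smooth for every $j$, and it equals $Z_0$ for large $j$. Connected components of a $p$-smooth variety are irreducible, because the top local homology counts branches.

\emph{Step 2: $H^\bullet_{\C^\times,c}(Z_u;\Fp)$ is free over $\Fp[t]=H^\bullet_{\C^\times}(\pt;\Fp)$.} Take a projective equivariant resolution $f:\widetilde Z\to Z$. The composite of unit and trace,
\[
 \Fp\longrightarrow f_*\Fp\longrightarrow\omega_Z[-2n]\cong\Fp,
\]
is a scalar and is generically the identity. So it suffices to prove freeness for $Z'=f^{-1}(Z_u)$.

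Let $Y_\alpha$ be the fixed components of $\widetilde Z$, and let $Y_\alpha^+\to Y_\alpha$ be their attracting affine bundles, of ranks $d_\alpha$. Put $Y'_\alpha=Y_\alpha\cap f^{-1}(u)$, a projective variety. As $f$ is proper, $Z'$ is the union of the restrictions $Z'_\alpha$ of these bundles to the $Y'_\alpha$. The strata can be ordered so that their initial unions are closed \cite{BB}. Write $Z'_{\le\alpha}$ for the initial unions in $Z'$.

Let $\Gamma\subset\widetilde Z\times Y_\alpha$ be the closure of the graph of $Y_\alpha^+\to Y_\alpha$, with projections $q_1,q_2$. Since $Y_\alpha$ is smooth, the fundamental class of $\Gamma$ gives an equivariant trace $q_{2!}\Fp\to\Fp[-2d_\alpha]$. On $\Gamma$ we have $r_+fq_1=fq_2$. Hence $q_1$ maps $\Gamma'=q_2^{-1}(Y'_\alpha)$ to $Z'_{\le\alpha}$. This map is proper, and it is an isomorphism over the open subset $Z'_\alpha$. With coefficients in $\Fp$, the composite
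\[
 R\Gamma_c(Z'_\alpha)\to R\Gamma_c(Z'_{\le\alpha})\to R\Gamma_c(\Gamma')\to R\Gamma(Y'_\alpha)[-2d_\alpha]
\]
is therefore the trace of an affine bundle, hence an isomorphism. So every step of the filtration splits equivariantly, and $R\Gamma_c(Z')\cong\bigoplus_\alpha R\Gamma(Y'_\alpha)[-2d_\alpha]$. The action on $Y'_\alpha$ is trivial, which gives freeness.

\emph{Step 3: stalks.} Write $b(\,\cdot\,)=\dim H_c^\bullet(\,\cdot\,;\Fp)$. By Step 2, $b(Z_u)$ is the rank of $H^\bullet_{\C^\times,c}(Z_u;\Fp)$. Outside $Z_u^{\mu_p}$ the stabilizers are finite of order prime to $p$, so the equivariant cohomology of that open set is bounded. The rank is therefore unchanged on passing to $Z_u^{\mu_p}$, whence
\[
 b(Z_u)\le b(Z_u^{\mu_p}).
\]
By Step 1 we may repeat the argument for the action of $\C^\times/\mu_p$ on the component of $Z^{\mu_p}$ through $u$. After finitely many repetitions we obtain $b(Z_u)\le b(\{u\})=1$. The top compactly supported cohomology is nonzero, so $R\Gamma_c(Z_u;R)\cong R[-2\dim Z_u]$. The same holds for the fibres of $r_-$.

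\emph{Step 4: local constancy.} Put $K_\pm=(r_{\pm!}R)|_C$, and let $d_\pm$ be the generic fibre dimensions. Both $r_\pm^{-1}(C)$ lie in $\Omega$, so \eqref{eq:Braden} gives $K_+\cong(\mathbb DK_-)[-2n]$. On a dense open subset of $C$, the complex $K_\pm$ is a rank one local system in degree $2d_\pm$. Hence $\dim C+d_++d_-=n$.

Since $C$ is $p$-smooth, the fundamental class of the component of $r_\pm^{-1}(C)$ that dominates $C$ with relative dimension $d_\pm$ defines a trace $K_\pm\to R_C[-2d_\pm]$. It is generically an isomorphism. Dualizing the trace for $K_-$ gives maps
\[
 R_C[-2d_+]\longrightarrow K_+\longrightarrow R_C[-2d_+].
\]
Their composite is a scalar and is generically invertible, so it is invertible. Thus $R_C[-2d_+]$ is a summand of $K_+$. The stalks of $K_+$ are indecomposable by Step 3, so the complement is zero. The assertion on fibre dimensions follows, and the argument for $K_-$ is symmetric.
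\end{proof}

The trace maps are equivariant for any torus action commuting with the given one.

\subsection{Pencils of cocharacters}
Return to $X$. For a rational cocharacter $\lambda$, decompose $V=V_-\oplus V_0\oplus V_+$ by the signs of the weights. Put $X_\pm=X\cap V_\pm$, $X_0=X\cap V_0$ and $X_\ge=X\cap(V_0\oplus V_+)$, so that $X_\pm=r_\pm^{-1}(x)$.

A \emph{generic pencil} is a family $\lambda_c=\eta+c\rho$, $c\in\Q$, in which no member vanishes on two nonproportional weights of $V$. As $c$ increases, the closed sets $X_+(\lambda_c)$ grow from $\{x\}$ to $X$. They change at finitely many values of $c$, each time from $X_+(\lambda_c)$ to $X_\ge(\lambda_c)$. At such a value $X_0(\lambda_c)=X^{\Q\beta}$ for a single character $\beta$.

\begin{lemma}\label{lem:dims}
Suppose that $X$ is rationally smooth. For every $\lambda$, the variety $X_0$ is irreducible and rationally smooth of dimension $n_0(\lambda)$. All fibres of $r_+$ have dimension $n_+(\lambda)$, and $\dim X_-=n-n_+(\lambda)-n_0(\lambda)$.
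\end{lemma}

\begin{proof}
Only finitely many local integral cohomology groups occur on $X$, so $X$ is $\ell$-smooth for some prime $\ell$. Apply Proposition~\ref{prop:cells} at $\ell$ with $\Omega=X$. The fixed locus $X_0$ is connected, being contracted by $\rho$. It remains to compute $\dim X_+$ and $\dim X_0$.

We know that $\dim X_\ge=\dim X_++\dim X_0$. So in a generic pencil, $\dim X_+$ increases by $n_\beta$ on crossing $\beta^\perp$. This proves $\dim X_+=n_+(\lambda)$ for generic $\lambda$. For arbitrary $\lambda$, apply this to generic perturbations of $\lambda-\epsilon\rho$ and $\lambda+\epsilon\rho$, for small $\epsilon>0$. Their sets $X_+$ are $X_+(\lambda)$ and $X_\ge(\lambda)$, respectively.
\end{proof}

\begin{lemma}\label{lem:filtration}
Suppose that $U$ is $p$-smooth and contains finitely many one-dimensional orbits. Then $A$ is concentrated in even degrees. It has a filtration with one subquotient $S/(\beta)$, suitably shifted, for each orbit $T/\ker\beta$. Each subquotient is generated by the class of a $T$-stable subvariety. If $X$ is rationally smooth, these subvarieties have dimensions $1,\dots,n$, each occurring once.
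\end{lemma}

\begin{proof}
Filter $U$ by the closed sets arising from a generic pencil. At a jump, every point of $U^{\lambda_c}$ has a one-dimensional orbit, so $U^{\lambda_c}$ is a finite union of orbits. Each one-dimensional orbit $O\cong T/\ker\beta$ occurs at exactly one jump, where it contributes the stratum $r_+^{-1}(O)$.

By Proposition~\ref{prop:cells}, the equivariant Borel--Moore homology of this stratum is an even shift of $H_T^\bullet(O)=S/(\beta)$. It is generated by the class of the top-dimensional component. The long exact sequences of the filtration therefore break into short ones. The last assertion follows from Lemma~\ref{lem:dims}.
\end{proof}

\section{The determinant formula}\label{sec:det}

In this section $U$ is $p$-smooth. Both hypotheses of Theorem~\ref{thm:det} are used only through the following lemma.

\begin{lemma}\label{lem:presentation}
In cases \textup{(a)} and \textup{(b)} there is an exact sequence
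\begin{equation}\label{eq:presentation}
 0\longrightarrow P_1\xrightarrow{\ \phi\ }P_0\longrightarrow A\longrightarrow0
\end{equation}
with $P_0,P_1$ finite graded free over $S$. Up to a unit of $R$, the determinant of $\phi$ is a product $\pi$ of the kind described in Theorem~\ref{thm:det}.
\end{lemma}

\begin{proof}
In case (b), Lemma~\ref{lem:filtration} gives a triangular $\phi$ with the weights $\beta$ on the diagonal.

In case (a), $A$ is torsion-free over $R$, so it is annihilated by a product $\pi_0$ of primitive characters. Then $H_T^\bullet(U;\Fp)=A/pA$ is torsion over $S/pS$. By \cite[Theorem~1.4]{GGL}, if $U$ is $p$-smooth and $H_T^\bullet(U;\Fp)$ is torsion over $S/pS$, this module has projective dimension one. Since $p$ is a nonzerodivisor on $S$ and on $A$, the $S$-module $A$ also has projective dimension one. This gives \eqref{eq:presentation}. Finally, $\det\phi$ divides a power of $\pi_0$, and primitive characters are prime in $S$.
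\end{proof}

A bar denotes reduction modulo $S^+$.

\begin{proposition}\label{prop:det}
Suppose that $A$ has a resolution \eqref{eq:presentation}. Then there is an exact sequence
\begin{equation}\label{eq:ordinary}
 0\longrightarrow A/S^+A\longrightarrow H^\bullet(U)\xrightarrow{\ \partial\ }(\ker\bar\phi)[1]\longrightarrow0.
\end{equation}
The product $\Delta_xX\cdot\det\phi$ is a nonzero element of $R$, and its valuation is the length of $\tors H^\bullet(U)$.
\end{proposition}

\begin{proof}
\emph{Step 1: realizing the resolution.} Call an object of $D_T(\pt)$ \emph{free} if it is a finite sum of shifts of $R$. Morphisms from a free object correspond bijectively to $S$-linear maps on equivariant cohomology. A nonzero bounded object has nonzero equivariant cohomology, as one sees in its lowest degree. Hence any bounded object whose equivariant cohomology is finite free is itself free.

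Realize $P_0\to A$ by a morphism $\cP_0\to\cC$ from a free object. Its fibre has cohomology $P_1$, so we obtain a triangle
\begin{equation}\label{eq:free-triangle}
 \cP_1\xrightarrow{\ \phi\ }\cP_0\longrightarrow\cC\xrightarrow{\ \partial\ }\cP_1[1]
\end{equation}
with $\cP_1$ free. Forgetting equivariance gives \eqref{eq:ordinary}.

The module $K=\ker\bar\phi$ is free over $R$. So $\coker\bar\phi=A/S^+A$ is a saturated submodule of $H^\bullet(U)$ containing all the torsion. By Lemma~\ref{lem:rational},
\begin{equation}\label{eq:halves}
 \coker\bar\phi=H^{<n}(U)+\tors H^\bullet(U),\qquad \partial:H^{\ge n}(U)/\tors\xrightarrow{\ \sim\ }K.
\end{equation}
Choose homogeneous $\tilde\xi_1,\dots,\tilde\xi_m\in P_0$ lifting a basis of $(\coker\bar\phi)/\tors$, and let $\xi_a$ be their images in $A$. The matrix $G=(e(\xi_b\xi_a))_{b,a}$ has determinant $\Delta_xX$, up to a unit of $R$.

\emph{Step 2: the matrix $G$ in terms of $\phi$.} We suppress shifts. Multiplication by $\xi_b$ followed by $\tau$ is a morphism $\cC\to R$. It vanishes on equivariant cohomology, because $A$ is torsion. So its composite with $\cP_0\to\cC$ is zero, and
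\begin{equation}\label{eq:eta}
 \tau\circ\xi_b=\eta_b\circ\partial
\end{equation}
for a homogeneous linear form $\eta_b:P_1\to S$.

Complete the square \eqref{eq:eta} to a morphism from the triangle \eqref{eq:free-triangle} to a shift of \eqref{eq:triangle}. On cohomology we get a map $g_b:P_0\to B$ that lifts multiplication by $\xi_b$ and satisfies $g_b\phi=\pm\eta_b$. Therefore
\[
 e(\xi_b\xi_a)=e\bigl(g_b(\tilde\xi_a)\bigr)=\pm\eta_b\phi^{-1}(\tilde\xi_a).
\]
The signs depend only on $b$, and we absorb them into the $\eta_b$. Thus $G=\eta\phi^{-1}\tilde\xi$, where $\tilde\xi:S^m\to P_0$ and $\eta:P_1\to S^m$ are the evident maps. Consider
\[
 \Psi=\begin{pmatrix}\phi&\tilde\xi\\ \eta&0\end{pmatrix}:P_1\oplus S^m\longrightarrow P_0\oplus S^m.
\]
The Schur complement formula gives $\det\Psi=\pm\det\phi\cdot\det G$. For suitable gradings on the two copies of $S^m$, the map $\Psi$ has degree zero. So $\det\Psi$ is a homogeneous polynomial.

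\emph{Step 3: the constant term.} Forgetting equivariance in \eqref{eq:eta} gives $\bar\eta_b(\partial y)=\pm\int_L\xi_b\,y$ for homogeneous $y\in H^\bullet(U)$. By \eqref{eq:halves} and Poincar\'e duality, $\bar\eta$ restricts to an isomorphism $K\to R^m$.

Write $\bar P_1=K\oplus K'$. Then $\bar\Psi$ is block triangular. One diagonal block is $\bar\eta|_K$. The other is the map $K'\oplus R^m\to\bar P_0$ induced by $\phi$ and $\tilde\xi$. This map is injective, and its cokernel is isomorphic to $\tors\coker\bar\phi=\tors H^\bullet(U)$. So $\det\bar\Psi$ is nonzero, with valuation equal to the length of this torsion module. A homogeneous polynomial with nonzero constant term is constant, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:presentation} and Proposition~\ref{prop:det}, $d=\pi\Delta_xX$ is a nonzero constant whose valuation is the length of $\tors H^\bullet(U)$. It is rational because $\pi$ and $\Delta_xX$ are defined over $\Q$.
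\end{proof}

\begin{corollary}\label{cor:parity}
In case \textup{(b)}, $H^{\mathrm{even}}(U)=A/S^+A$ and $H^{\mathrm{odd}}(U)$ is free. If $X$ is also rationally smooth, then for $0<j<2n-1$ the group $H^j(U)$ is finite cyclic, and it is zero for odd $j$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:ordinary} to the resolution given by Lemma~\ref{lem:filtration}, whose terms are even. In the rationally smooth case $L$ is a rational homology sphere, and the generators of $A$ lie in distinct degrees.
\end{proof}

\begin{remark}
Let $X$ be the cone over $\mathbb P^1\times\mathbb P^1$ embedded by $\mathcal O(a,b)$, with the scaling action, and put $g=\gcd(a,b)$. Then $e_xX=2ab/t^3$, whereas the torsion has order $g^2$. Take $\xi_1=1$, and let $\xi_2$ be the class of $\mathcal O(a',b')$ with $ab'-a'b=g$. We find
\[
 \Delta_xX=t^{-4}\det\begin{pmatrix}2ab&ab'+a'b\\ ab'+a'b&2a'b'\end{pmatrix}=-g^2/t^4.
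\]
\end{remark}

\begin{remark}\label{rem:sharp}
Neither remaining hypothesis can be omitted at $p=2$. The product of two copies of $\C^2/\{\pm1\}$, with its four-dimensional torus, satisfies (b) and has $d=4$. By the K\"unneth formula its torsion has order $16$; here $U$ is not $2$-smooth. The $D_4$ singularity $z_1^2+z_2^3+z_3^3=0$, with weights $(3,2,2)$, has $U$ smooth but satisfies neither (a) nor (b). Its multiplicity is $1/(2t^2)$ and its torsion has order $4$.
\end{remark}

\section{Computing the individual groups}\label{sec:groups}

In this section $X$ is rationally smooth and $U$ is $p$-smooth. Fix $\lambda$, write $n_+=n_+(\lambda)$ and $n_0=n_0(\lambda)$, and put $n_-=n-n_+-n_0$. We begin with a statement of Lefschetz type.

\begin{lemma}\label{lem:lefschetz}
Restriction $H_c^i(X)\to H_c^i(X_\ge)$ is an isomorphism for $i<2(n_++n_0)$.
\end{lemma}

\begin{proof}
If $n_-=0$, then $X_\ge=X$ by dimension. Otherwise let $O=X\setminus X_\ge$. For small $\epsilon>0$, the cocharacter $\lambda+\epsilon\rho$ fixes only $x$. Its attracting set is $X_\ge$ and its repelling set is $X_-$. By \eqref{eq:Braden} for the opposite action,
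\[
 H^\bullet(X,O;\Fp)\cong H_c^\bullet(X_-;\Fp).
\]
Now $X$ is contractible and $\dim X_-=n_-$ by Lemma~\ref{lem:dims}. Hence $H^j(O;\Fp)=0$ for $j\ge2n_-$.

The open set $O\subset U$ is $p$-smooth, so Poincar\'e duality gives $H_c^i(O;\Fp)=0$ for $i\le2(n_++n_0)$. By Nakayama's lemma the same vanishing holds over $R$. The long exact sequence for $X=O\sqcup X_\ge$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $0<j<2n_0-1$ and put $i=j+2n_++1$. Since $i>2n_++1$ and $\dim X_+=n_+$, we have $H_c^i(X_\ge)\cong H_c^i(X_\ge\setminus X_+)$. By Lemma~\ref{lem:dims}, the fibres of $r_+:X_\ge\setminus X_+\to U^\lambda$ have dimension $n_+$. So Proposition~\ref{prop:cells}, with $\Omega=U$, gives $r_{+!}R\cong R[-2n_+]$ on $U^\lambda$. Together with Lemma~\ref{lem:lefschetz} and \eqref{eq:cone}, this yields
\[
 H^{j+2n_+}(U)\cong H_c^i(X)\cong H_c^i(X_\ge\setminus X_+)\cong H_c^{j+1}(U^\lambda)\cong H^j(U^\lambda).
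\]
This is \eqref{eq:shift}.

Now let $\beta$ be extremal. If $E=\{\beta\}$ and $n_\beta=1$, then $n=1$ and \eqref{eq:sum} is trivial, so assume $|E|\ge2$. Choose rational cocharacters $\mu,\eta\in\beta^\perp$, with $\mu$ positive on $E\setminus\{\beta\}$ and $\eta$ generic. For each $E$-plane $F\ni\beta$, the ratio $\langle\eta,\gamma\rangle/\langle\mu,\gamma\rangle$ is constant on $E\cap F\setminus\{\beta\}$, and different planes give different values. List the planes as $F_1,\dots,F_q$, with values $a_1>\dots>a_q$, and put $\lambda_l=\eta-a_l\mu$.

Then $E\cap\lambda_l^\perp=E\cap F_l$. Hence $X^{\lambda_l}=X^{F_l}$, since both are irreducible of the same dimension. Moreover,
\[
 o_l:=n_+(\lambda_l)=\sum_{h<l}(n_{F_h}-n_\beta).
\]
For $\lambda_l$, formula \eqref{eq:shift} covers the degrees from $2o_l+1$ to $2(o_l+n_{F_l})-2$. We have
\[
 o_1=0,\qquad o_{l+1}=o_l+n_{F_l}-n_\beta,\qquad o_q+n_{F_q}=n.
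\]
So these ranges cover all degrees from $1$ to $2n-2$. When $n_\beta=1$ they are disjoint, which gives \eqref{eq:sum}.
\end{proof}

\section{Applications to Schubert varieties}\label{sec:schubert}

We use the following standard facts; see \cite{KumarBook} and \cite[Section~7]{JW}. For $y\le w$, put
\[
 \Inv(y)=\Phi^+\cap y\Phi^-,\qquad D_y=\{\beta\in\Phi^+\text{ real}:t_\beta y\le w\}.
\]
The cell $C_y$ has a $T$-stable neighbourhood $C_y\times N_{y,w}$ in $X_w$. The $T$-curves through $y$ are projective lines joining $y$ to $t_\beta y$, with weight $\pm\beta$, for $\beta\in D_y$. Real roots are primitive in $\Lambda$, and distinct positive ones are not proportional. We let $T$ act through inversion. Then $N$ embeds in a representation whose weights lie in $\Phi^+\setminus\Inv(v)$, each real root occurring at most once, and $E=D_v\setminus\Inv(v)$. We take for $\rho$ the height cocharacter.

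Throughout this section $U$ is $p$-smooth. Every cell $C_y$ with $v<y\le w$ meets $U$ and is homogeneous under the Borel subgroup. Hence $N_{y,w}$ is $p$-smooth for all such $y$.

\subsection{Arbitrary slices}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}(1)]
The order formula is case (b) of Theorem~\ref{thm:det}. Let $B=H_T^\bullet(N;\omega_N)$. We claim that $e$ maps $B$ isomorphically onto $\sum_y S\,e_{v,y}$.

By \eqref{eq:ses}, the kernel of $e$ embeds in $A$. By Lemma~\ref{lem:filtration}, its associated primes are therefore among the ideals $(\beta)$ with $\beta\in E$. Characters not proportional to $\beta$ are units in $S_{(\beta)}$. So $B_{(\beta)}$ is the localized equivariant Borel--Moore homology of the curve $N^{\Q\beta}\cong\C$, which is torsion-free. Hence $e$ is injective.

By Lemma~\ref{lem:filtration}, $B$ is generated by classes of $T$-stable subvarieties $Z\subset N$. The class of the closure of $C_v\times Z$ in $X_w$ is an $S$-linear combination of Schubert classes. Taking multiplicities at $v$ gives $e_vZ\in\sum_y S\,e_{v,y}$. This proves the claim, as each $e_{v,y}$ is itself the multiplicity of a subvariety of $N$.

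The class of the point is $\beta$ times the class of the curve of weight $\beta$, so it lies in $S^+B$. Thus $B/S^+B\cong(A/S^+A)[2n]$. Now apply Corollary~\ref{cor:parity} and Poincar\'e duality.
\end{proof}

\subsection{Rank two fixed loci}
From now on $N$ is also rationally smooth. Let $F$ be a plane that is spanned by real roots and meets $E$. By Proposition~\ref{prop:cells} and Lemma~\ref{lem:dims}, $N^F$ is irreducible and rationally smooth of dimension $|E\cap F|$, and $U^F$ is $p$-smooth.

The real roots in $F$ form a root system of rank two, with dihedral Weyl group $W_F$ and simple roots $\alpha_s,\alpha_t\in\Phi^+$. The coset $W_Fv$ contains a unique element $v_0$ with no inversion in $F$. For $h\in W_F$, the set $\Inv(hv_0)\cap F$ is the inversion set of $h$ in this subsystem; see \cite{DyerGraph} and \cite[Section~5.7]{MP}. In particular,
\[
 I=\{h\in W_F:hv_0\le w\}
\]
is a finite lower ideal for the Bruhat order of $W_F$. Write $v=gv_0$.

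\begin{lemma}\label{lem:top}
The ideal $I$ has a largest element.
\end{lemma}

\begin{proof}
Let $h\in I$ with $h\ge g$, and put $y=hv_0$. Near $y$, the fixed locus $X_w^F$ is $C_y^F\times N_{y,w}^F$. By Lemma~\ref{lem:dims}, this is irreducible of dimension $|D_y\cap F|$. These points $y$ are joined to $v$ by chains of curves in $X_w^F$. So they all lie on one irreducible component $Z_F$, and $|D_y\cap F|$ is independent of $h$.

If $I$ had no largest element, it would have two maximal elements of the same length $M$. Then $|D_y\cap F|$ would be $M$ when $h$ has length $M$, and $M+1$ when $h$ has length $M-1$. Since $E\cap F\neq\varnothing$, the length of $g$ is less than $M$. Both lengths therefore occur above $g$, a contradiction.
\end{proof}

Let $z=sts\cdots$ be the largest element, of length $M$. Define roots $\theta_j$, for $j\in\Z$, by
\[
 \theta_0=-\alpha_t,\qquad\theta_1=\alpha_s,\qquad\theta_{j+1}=-t_{\theta_j}(\theta_{j-1}).
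\]
Thus $[j]$ is the coefficient of $\alpha_s$ in $\theta_j$, and $\theta_{j+i}=-t_{\theta_j}(\theta_{j-i})$. For $a\in\Z$, let $g_a$ be the alternating word with $|a|$ letters that starts with $s$ if $a>0$ and with $t$ if $a<0$. The reflection in $\theta_j$ sends $g_a$ to $g_{2j-1-a}$, and $I=\{g_a:-M<a\le M\}$. Hence, for $y=g_av_0$ with $g_a\in I$, the roots in $D_y\cap F$ are, up to sign, the $\theta_j$ with $j$ in
\begin{equation}\label{eq:J}
 J_a=\{j\in\Z: a+1-M<2j\le a+1+M\}.
\end{equation}
This set has $M$ elements. If $g=g_a$ with $|a|<M$, then $n_F=M-|a|$.

Next we compare multiplicities along a curve. Let $\beta\in E\cap F$ and $y=t_\beta v$. Theorem~\ref{thm:det}(b), applied to $N^F$ and to $N_{y,w}^F$, gives
\[
 e_vZ_F=\frac{f_F}{\prod_{\gamma\in D_v\cap F}\gamma},\qquad
 e_yZ_F=\frac{f'_F}{\prod_{\gamma\in D_y\cap F}\gamma}.
\]
Here $v_p(f_F)$ is the length of $\tors H^\bullet(U^F)$. The number $f'_F$ is a $p$-adic unit, because $N_{y,w}^F$ is $p$-smooth.

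The projective line joining $v$ to $y$ is a connected component of $X_w^{\Q\beta}$. By the localization theorem, $e_vZ+e_yZ$ therefore has no pole along $\beta=0$, for any closed $T$-stable subvariety $Z\subset X_w$. For $Z=Z_F$ this says
\begin{equation}\label{eq:residue}
 \frac{f_F}{f'_F}=\pm\frac{\prod_{\gamma\in D_v\cap F\setminus\{\beta\}}\gamma}{\prod_{\gamma\in D_y\cap F\setminus\{\beta\}}\gamma}\ \Bigg|_{\beta=0}.
\end{equation}
For $Z=X_w$ we obtain the same identity without the restriction to $F$. Its right side is the product of the right sides of \eqref{eq:residue} over the planes through $\beta$. Hence, for every $\beta\in E$, extremal or not, the numerator $f$ of $e_{v,w}$ satisfies
\begin{equation}\label{eq:product}
 v_p(f)=\sum_{F\ni\beta}v_p(f_F).
\end{equation}
Only $E$-planes contribute, since $N^F$ is a line when $n_F=1$.

\begin{proposition}\label{prop:ranktwo}
For an $E$-plane $F$, the torsion of $H^\bullet(U^F)$ is $R/(c_F)$, placed in degree $n_F$.
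\end{proposition}

\begin{proof}
Write $g=g_a$ with $|a|<M$. Put $b=\max J_a$ and $u=g_bv_0$, and let $\lambda=-u\rho$. This cocharacter vanishes on no root, and the positive roots on which it is positive are exactly the inversions of $u$. So the attracting set $(N^F)_+$ lies in the sum of the weight spaces indexed by $F\cap\Inv(u)\setminus\Inv(v)$.

These weights are $\theta_{a+1},\dots,\theta_b$ if $a\ge0$, and $\theta_1,\dots,\theta_b$ if $a<0$. In both cases they are $h=\lceil n_F/2\rceil$ real roots, and they all belong to $E$ by \eqref{eq:J}. By Lemma~\ref{lem:dims}, $(N^F)_+$ has dimension $h$. It is therefore the whole affine space $\C^h$.

Lemma~\ref{lem:lefschetz} now gives $H^j(U^F)=0$ for $0<j<2h-1$. By \eqref{eq:PD} and Corollary~\ref{cor:parity}, the torsion vanishes if $n_F$ is odd, in which case $c_F=1$. If $n_F=2k$, it is cyclic and lies in degree $2k$. It remains to compute $v_p(f_F)$ in this case.

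Suppose that $a=M-2k>0$. Take $\beta=\alpha_t=-\theta_0$, so that $y=g_{-1-a}v_0$. Then
\[
 J_a=\{1-k,\dots,M-k\},\qquad J_{-1-a}=\{k-M+1,\dots,k\}.
\]
Modulo $\alpha_t$ we have $\theta_j\equiv\pm[\,|j|\,]\alpha_s$. Writing $[j]!=[1]\cdots[j]$, we get from \eqref{eq:residue}
\[
 \frac{f_F}{f'_F}=\pm\frac{[k-1]!\,[M-k]!}{[M-k-1]!\,[k]!}=\pm\frac{[M-k]}{[k]}.
\]

Suppose instead that $a=2k-M\le0$. Take $\beta=\alpha_s=\theta_1$, so that $y=g_{1-a}v_0$. The sets
\[
 J_a=\{k-M+1,\dots,k\},\qquad J_{1-a}=\{2-k,\dots,M-k+1\}
\]
are exchanged by $j\mapsto2-j$, and $\theta_{2-j}\equiv-\theta_j$ modulo $\alpha_s$. Hence $f_F/f'_F=\pm1$. In both cases $v_p(f_F)=v_p(c_F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}(2)]
Since $|E|=n\ge2$, Theorem~\ref{thm:groups} provides $\lambda$. For any such $\lambda$ we have $N^\lambda=N^F$, because both are irreducible of dimension $|E\cap F|$. Now combine \eqref{eq:shift} with Proposition~\ref{prop:ranktwo}.
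\end{proof}

\subsection{Finite and affine types}
Call an $E$-plane \emph{singular} if $v_p(c_F)>0$. If $W_F$ is finite, the numbers $[j]$ in \eqref{eq:cF} lie in $\{1,2,3\}$. In types $A_1\times A_1$ and $A_2$ they equal $1$. We will also use that if only one group $H^j(U)$ has torsion, then $j=n$ by \eqref{eq:PD}, and that group is $R/(f)$ by Corollary~\ref{cor:parity} and Theorem~\ref{thm:det}.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Part (1) follows from the last observation. In the situation of (3), a singular plane has infinite $W_F$, so it contains the null root. An extremal $\beta$ thus lies in at most one singular plane. By \eqref{eq:sum} and Proposition~\ref{prop:ranktwo}, the torsion is cyclic. A cyclic $p$-group is indecomposable, so it lies in a single degree. This proves (3).

For (2), let $W$ be finite and $m=v_p(f)\ge2$. If $\Phi$ is reducible, $N$ is a product of slices for the simple factors. Were two of them of positive dimension, all would be $p$-smooth, and $m$ would be zero. So we may assume $\Phi$ irreducible. Its rank is at least three, since in rank at most two we have $m\le1$.

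No plane then has type $G_2$. By \eqref{eq:cF}, a singular plane must have type $B_2$, with $p=2$, $M=3$ and $c_F=2$. It meets $E$ in the two orthogonal long roots $\alpha_t$ and $\alpha_t+2\alpha_s$, which we call \emph{partners}. By \eqref{eq:product}, every root in $E$ has exactly $m$ partners. In particular, all roots in $E$ are long.

Let $\gamma\ne\gamma'$ be partners of $\beta$, and let $F'$ be the span of these three roots. In the rank three root system $\Phi\cap F'$, the long root $\beta$ lies in two subsystems of type $B_2$. Hence $\Phi\cap F'$ has type $C_3$, and $E\cap F'=\{\beta,\gamma,\gamma'\}$. Theorem~\ref{thm:groups} for $N^{F'}$, using the planes through $\beta$, gives
\[
 H^2(U^{F'})\cong H^4(U^{F'})\cong\Z/2.
\]
Using the planes through $\gamma$ instead shows that $\gamma$ and $\gamma'$ are partners. So $E$ is partitioned into classes of $m+1$ mutual partners.

It remains to show that there is only one class. For a generic cocharacter $\eta$, order $E$ by decreasing values of $\langle\eta,\cdot\rangle/\langle\rho,\cdot\rangle$. Starting near a generic cocharacter that annihilates $F'$, we find $\beta,\gamma,\gamma'$ in consecutive positions $i,i+1,i+2$, in some order. By \eqref{eq:shift}, both $H^{2i}(U)$ and $H^{2i+2}(U)$ are nonzero.

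Move $\eta$ along a generic path. The order changes by reversals of blocks of the form $E\cap F$, with $F$ an $E$-plane. By Theorem~\ref{thm:schubert}(2), any such block containing position $i+1$ spans a singular plane, so it is a pair of partners. Thus the root in position $i+1$ always stays in the class of $\beta$, and no root can pass this position without occupying it.

Fix an extremal root $\beta_0$. It comes first for some $\eta$ and last for $-\eta$, so it belongs to the class of $\beta$. As $\beta$ was arbitrary, there is one class, and $m=n-1$. Each of the $n-1$ groups $H^{2i}(U)$ with $0<i<n$ has order at most two by Theorem~\ref{thm:schubert}(2). The product of their orders is $2^{n-1}$, so all of them are $\Z/2$.
\end{proof}

\begin{remark}
Case (2) occurs for the symmetric $n\times n$ matrices of rank at most one, with $n\ge3$. These form a slice in the Lagrangian Grassmannian. Some restriction on $p$ is needed in (3). The closure of the minimal nilpotent orbit of $G_2$ is a slice in the affine Grassmannian, and its groups $H^2,\dots,H^{10}$ have orders $1,3,2,3,1$ \cite{Juteau}.
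\end{remark}

\end{document}
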